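\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the Frobenius pullbacks of a non-smooth point}
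\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilario and St\"ohr bounded, in terms of the geometric $\de$-invariant, the number of normalized Frobenius pullbacks after which a non-smooth point of a regular curve becomes separable. Hilario then found the best bound valid for all base fields at once. We replace these bounds by a classification: over any given imperfect field we determine exactly which sequences of residue fields and $\de$-invariants occur along the pullbacks. We also show that over a separably closed field the completed local rings at all the non-smooth points and the geometric genus can be prescribed independently. Finally, Hilario's bound is attained over every imperfect field, in every geometric genus, and also by curves with a single non-smooth point. This answers his questions on these restrictions.
\end{abstract}

\maketitle

\section{Introduction}

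In positive characteristic a morphism between smooth varieties may have only singular fibres. This failure of Bertini's theorem was found by Zariski \cite{Zar44}, and it enters the classification of surfaces through quasi-elliptic fibrations \cite{BM76}. For a fibration by integral curves the phenomenon is carried by the generic fibre, a regular curve over an imperfect field with finitely many non-smooth points.

Throughout, $K$ is an imperfect field of characteristic $p$, and curves are projective and geometrically integral. Let $\pp$ be a closed point of a regular curve $C|K$, and let $\pp_n$ be its image in the normalization $C_n$ of the $n$th Frobenius pullback of $C$. We write $\ka(\pp)$ for the residue field and $\de(\pp)$ for the geometric $\de$-invariant, that is, the codimension of $\ov K\otimes_K\OO_\pp$ in its normalization. The point is \emph{separable} if $\ka(\pp)|K$ is separable, and \emph{non-decomposed} if $\ka(\pp)|K$ is purely inseparable. Put
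\[
\nu(\pp):=\min\{n\mid \pp_n\text{ is separable}\},\qquad
d(\pp):=\frac{2\,\de(\pp)}{(p-1)\,[\ka(\pp):K]_{sep}} .
\]
For a non-decomposed point, $\nu(\pp)$ is the number of pullbacks needed to reach a rational point.

The main theorem of Hilario and St\"ohr \cite[Theorem~1.1]{HS25} says that a non-smooth point with $d(\pp)=d$ satisfies $\nu(\pp)\le\lceil\log_p((p-1)d+1)\rceil$, with a gain of one unless $d$ is a sum of consecutive powers of $p$. They proved this to be sharp for $p=2$. Hilario \cite{Hi24} showed that the values of $d$ that occur are those with $d\not\equiv-1\pmod p$. He also computed the maximum $\lambda_p(d)$ of $\nu(\pp)$, taken over all points with $d(\pp)=d$ on all curves over all fields of characteristic $p$. Some of his examples require $[K:K^p]>p$, and he leaves the case $[K:K^p]=p$ open \cite[Remark~1.5]{Hi24}. This is the case that arises from fibred surfaces. He further expects the maximum to be unchanged if $\pp$ has to be the only non-smooth point, or if one fixes the \emph{geometric genus} $\ov g$, the genus of the normalization of $C\otimes_K\ov K$ \cite[Remark~1.3]{Hi24}.

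Our main result describes the whole sequence $(\ka(\pp_n),\de(\pp_n))$, over each field $K$ separately. By a \emph{chain} over $K$ we mean a sequence $(L_n,\de_n)_{n\ge0}$ of finite extensions $L_0\supseteq L_1\supseteq\cdots$ of $K$ and of integers $\de_n$, such that each $L_n|L_{n+1}$ is trivial or purely inseparable of degree $p$, and such that $L_n|K$ is separable and $\de_n=0$ for large $n$. Two chains are identified if they have the same integers and there is a $K$-isomorphism between their top fields that respects the subfields. Every closed point $\pp$ has a chain, namely $(\ka(\pp_n),\de(\pp_n))$.

\begin{thm}[see Theorem~\ref{classification}]\label{A}
A chain $(L_n,\de_n)$ over $K$ is the chain of a point on a regular curve over $K$ if and only if for every $n\ge0$ the number
\[
\ga_n:=\frac{2}{p-1}\cdot\frac{\de_n-(p+1)\de_{n+1}+p\,\de_{n+2}}{[L_{n+1}:K]}
\]
is a non-negative integer satisfying the following conditions.
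\begin{enumerate}[\upshape (a)]
\item If $L_n=L_{n+1}=L_{n+2}$, then $\ga_n=0$.
\item If $L_n\ne L_{n+1}=L_{n+2}$, then $\ga_n\not\equiv-1\pmod p$.
\item If $L_{n+1}\ne L_{n+2}$, then $\ga_n>0$ if and only if $L_n^p\subseteq L_{n+2}$.
\end{enumerate}
\end{thm}

That the $\ga_n$ are non-negative integers follows from work of St\"ohr \cite{St88} (see \cite[Propositions~2.4 and~2.8]{HS25}). Weaker relatives of (b) and (c) appear in \cite[Corollary~2.4]{Hi24} and \cite[Lemma~3.2]{HS23}. Since the list of conditions is complete, the theorem yields the optimal bound for $\nu(\pp)$ in terms of any chosen part of the chain. We recover $\lambda_p(d)$ in this way, and we obtain smaller bounds when the degree of $\pp$ is $p$ or when the $\de(\pp_n)$ are known (Corollaries~\ref{jumps} and~\ref{degp}).

Our second result concerns global restrictions. The \emph{numerical type} of a non-decomposed point is the sequence $(\deg(\pp_n),\de(\pp_n))$. A field is \emph{large} \cite{Pop96} if every smooth curve over it with a rational point has infinitely many. Separably closed fields and Laurent series fields are examples.

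\begin{thm}\label{B}
Let $x_1,\dots,x_k$ be non-smooth points, each on some regular curve over $K$.
\begin{enumerate}[\upshape (i)]
\item For every sufficiently large $\ov g$ there is a regular curve over $K$ of geometric genus $\ov g$ with exactly $k$ non-smooth points, whose completed local rings are $K$-isomorphic to those of $x_1,\dots,x_k$.
\item If $K$ is separably closed, this holds for every $\ov g\ge0$.
\item If $K$ is large and the $x_i$ are non-decomposed, then for every $\ov g\ge0$ there is a regular curve over $K$ of geometric genus $\ov g$ with exactly $k$ non-smooth points, which are non-decomposed and have the numerical types of $x_1,\dots,x_k$.
\end{enumerate}
\end{thm}

Together with some explicit equations, these theorems answer Hilario's questions.

\begin{thm}\label{C}
Let $K$ be any imperfect field, let $d>0$ with $d\not\equiv-1\pmod p$, and let $1\le N\le\lambda_p(d)$. For every $\ov g\ge0$ there is a regular curve over $K$ of geometric genus $\ov g$ with a non-decomposed point $\pp$ such that $d(\pp)=d$ and $\nu(\pp)=N$. One can arrange that $\pp$ is the only non-smooth point in each of the following cases: $\ov g=0$; $\ov g$ is sufficiently large; $K$ is large.
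\end{thm}

Thus over $\FF_p(\!(s)\!)$ the bound remains sharp when all three restrictions are imposed together. Over a field that is not large, such as $\FF_p(s)$, there remain for each $d$ finitely many positive $\ov g$ for which we have not decided whether $\pp$ can be the only non-smooth point.

Theorem~\ref{A} is proved in Section~\ref{local}. As in \cite{HS25}, we work with function fields, build the tower of pullbacks from the bottom, and rely on a formula of Bedoya and St\"ohr \cite{BS87}. The new observation is that the difference of two consecutive instances of this formula involves only three levels of the tower, and can be controlled completely. Section~\ref{explicit} contains the explicit curves. In Section~\ref{global} we prove Theorems~\ref{B} and~\ref{C}.

\section{Residue fields and singularity degrees of the restricted primes}\label{local}

Let $F|K$ be the function field of a regular curve $C$, whose closed points we view as primes of $F|K$. The function field of $C_n$ is $F_n=KF^{p^n}$, and $\pp_n$ is the restriction of $\pp$ to $F_n$. We recall some facts from \cite[Section~2]{HS25}. The extension $F_n|F_{n+1}$ is purely inseparable of degree $p$, and $F_{n+1}$ consists of the elements of $F_n$ with zero differential. Separable primes are smooth, and $\pp_n$ is separable for large $n$. All the $C_n$ have the same geometric genus $\ov g$, and the arithmetic genus of $C$ is
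\begin{equation}\label{genus}
g=\ov g+\sum_\pp\de(\pp).
\end{equation}

Conversely, let $E|K$ be the function field of a regular curve and let $y\in E$ with $dy\ne0$. Then $F=E(y^{1/p})$ is separable over $K(y^{1/p})$ and purely inseparable over $E$. Hence $F|K$ is again the function field of a regular curve, and $F_1=KE^p(y)=E$.

The extension $\pp_n|\pp_{n+1}$ is either \emph{ramified}, with trivial residue field extension, or \emph{inertial}, with residue field extension of degree $p$. By a \emph{generator} at $\pp_n$ we mean a local parameter in the first case, and an element of $\OO_{\pp_n}$ with residue class outside $\ka(\pp_{n+1})$ in the second. If $z$ is a generator, then $1,z,\dots,z^{p-1}$ is a basis of $\OO_{\pp_n}$ over $\OO_{\pp_{n+1}}$. If moreover $N>n$ and $\pp_N$ is rational, the formula of Bedoya and St\"ohr (\cite[Theorem~2.3]{BS87}; see also \cite[Theorem~2.3]{Hi24}) reads
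\begin{equation}\label{BS}
\de(\pp_n)-p\,\de(\pp_{n+1})=\frac{p-1}{2}\,v_{\pp_N}\big(dz^{p^{N-n}}\big).
\end{equation}

\begin{prop}\label{gamma}
Let $\pp$ be any prime of $F|K$, and let $z$ and $w$ be generators at $\pp_n$ and $\pp_{n+1}$. Then the number $\ga_n$ attached to the chain of $\pp$ is
\[ \ga_n=v_{\pp_{n+1}}(dz^p/dw), \]
where the differentials are taken in $F_{n+1}|K$.
\end{prop}

\begin{proof}
We may take $n=0$. Write
\begin{equation}\label{expansion}
z^p=\sum_{i=0}^{p-1}b_iw^i\quad(b_i\in\OO_{\pp_2}),\qquad
h:=\frac{dz^p}{dw}=\sum_{i=1}^{p-1}i\,b_iw^{i-1}.
\end{equation}
As $F_1=F_2(z^p)$, we have $h\neq0$. Suppose first that $\pp$ is non-decomposed. Choose $N\ge2$ with $\pp_N$ rational and put $Q=p^{N-1}$. The elements $b_i^Q$ lie in $F_{N+1}$, so raising \eqref{expansion} to the power $Q$ gives $dz^{pQ}=h^Q\,dw^Q$ in $F_N|K$. The ramification index of $\pp_1|\pp_N$ is $Q/\deg(\pp_1)$, and therefore
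\[ v_{\pp_N}(h^Q)=\deg(\pp_1)\,v_{\pp_1}(h). \]
The assertion follows by subtracting \eqref{BS} for $n=1$ from \eqref{BS} for $n=0$.

In general let $\fq$ be a prime of $K^{sep}F|K^{sep}$ above $\pp$. By \cite[Proposition~2.12]{HS25} and its proof, $\OO_{\fq_i}$ is a localization of $K^{sep}\otimes_K\OO_{\pp_i}$ and is unramified over $\OO_{\pp_i}$. Moreover, passing from $\pp_i$ to $\fq_i$ divides both the degree and the $\de$-invariant by $[\ka(\pp):K]_{sep}$. So $z$ and $w$ remain generators, and neither side of the formula changes.
\end{proof}

\begin{thm}\label{classification}
A chain $(L_n,\de_n)$ over $K$ is the chain of a prime if and only if the $\ga_n$ are non-negative integers satisfying {\upshape(a)}, {\upshape(b)} and {\upshape(c)}. In this case, if $L_n|K$ is separable and $\de_n=0$ for all $n\ge N$, then $(F_N|K,\pp_N)$ may be taken to be any function field equipped with a prime of residue field $L_N$.
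\end{thm}

\begin{proof}
Let $(L_n,\de_n)$ be the chain of $\pp$. It is enough to treat $n=0$, and we use the notation of \eqref{expansion}. Since $h\in\OO_{\pp_1}$, the number $\ga_0=v_{\pp_1}(h)$ is a non-negative integer.

In case (a), $z^p$ is a local parameter at $\pp_1$. We may take $w=z^p$, and then $h=1$.

In case (b), $w$ is a local parameter at $\pp_1$ and the non-zero $b_i$ have orders divisible by $p$. A non-zero term $i\,b_iw^{i-1}$ thus has order congruent to $i-1$ modulo $p$. These orders are distinct, so $\ga_0$ is congruent to one of $0,\dots,p-2$.

In case (c), the residue classes of $1,w,\dots,w^{p-1}$ form a basis of $L_1|L_2$. Hence $\ga_0>0$ if and only if $b_1,\dots,b_{p-1}$ vanish at $\pp_2$, that is, if and only if $z(\pp)^p\in L_2$. Since $L_0=L_1(z(\pp))$ and $L_1^p\subseteq L_2$, this is equivalent to $L_0^p\subseteq L_2$.

For the converse, start with a function field $F_N|K$ and a prime $\pp_N$ with residue field $L_N$. Such a prime exists in $K(t)|K$, by the primitive element theorem. Being separable, it has the chain $(L_i,\de_i)_{i\ge N}$. Assume that $\pp_{n+1}$ is a prime of $F_{n+1}|K$ with the chain $(L_i,\de_i)_{i>n}$. Let $w$ be a generator at $\pp_{n+1}$, let $\pi$ be a local parameter at $\pp_{n+2}$, and write $\ga=\ga_n$.

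If $L_n\ne L_{n+1}$, write $L_n=L_{n+1}(\beta^{1/p})$ with $\beta\in L_{n+1}\setminus L_{n+1}^p$. Then $L_n^p\subseteq L_{n+2}$ if and only if $\beta\in L_{n+2}$. When $\beta\in L_{n+2}$, we lift it to an element $b\in\OO_{\pp_{n+2}}$. When $\beta\notin L_{n+2}$, we choose $w$ to be a lift of $\beta$. Define
\[
y:=\begin{cases}
w&\text{if }L_n=L_{n+1}=L_{n+2},\\
\pi+\pi^\ga w&\text{if }L_n=L_{n+1}\ne L_{n+2},\\
b+w^{\ga+1}&\text{if }L_n\ne L_{n+1}=L_{n+2},\\
b+\pi^\ga w&\text{if }L_n\ne L_{n+1}\ne L_{n+2}\text{ and }\beta\in L_{n+2},\\
w&\text{if }L_n\ne L_{n+1}\ne L_{n+2}\text{ and }\beta\notin L_{n+2}.
\end{cases}
\]
By (a), (b) and (c), we have $\ga=0$ in the first and last lines, $\ga>0$ in the second and fourth, and $p\nmid\ga+1$ in the third. In all cases $v_{\pp_{n+1}}(dy/dw)=\ga$. In particular $dy\ne0$, so $F_{n+1}|K$ is the Frobenius pullback of $F_n:=F_{n+1}(z)$, where $z^p=y$. Let $\pp_n$ be the prime above $\pp_{n+1}$.

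In the first two lines $y$ is a local parameter at $\pp_{n+1}$; for $\ga=1$ this holds because $1+w$ is a unit. In the other three lines $y$ has residue class $\beta$. Thus $z$ is a generator at $\pp_n$, and $\ka(\pp_n)\cong L_n$ over $L_{n+1}$. Proposition~\ref{gamma} now gives $\de(\pp_n)=\de_n$.
\end{proof}

\begin{cor}\label{types}
The set of numerical types that occur over $K$ depends only on $p$ and on whether $[K:K^p]=p$. Precisely, let $(e_n,\de_n)$ be a sequence of pairs of integers, equal to $(1,0)$ for large $n$, with $e_n/e_{n+1}\in\{1,p\}$. Define $\ga_n$ with $e_{n+1}$ in place of $[L_{n+1}:K]$. The sequence is a numerical type over $K$ if and only if the $\ga_n$ are non-negative integers and
\[
\begin{array}{ll}
\ga_n=0&\text{if }e_n=e_{n+1}=e_{n+2},\\
\ga_n\not\equiv-1\pmod p&\text{if }e_n\ne e_{n+1}=e_{n+2},\\
\ga_n>0&\text{if }e_n=e_{n+1}\ne e_{n+2},\\
\ga_n=0&\text{if }e_n\ne e_{n+1}\ne e_{n+2}\text{ and }[K:K^p]=p.
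\end{array}
\]
\end{cor}

\begin{proof}
Only the case $e_n\ne e_{n+1}\ne e_{n+2}$ needs comment. Given $L_{n+1}\ne L_{n+2}$, we must choose $\beta\in L_{n+1}\setminus L_{n+2}$ if $\ga_n=0$, and $\beta\in L_{n+2}\setminus L_{n+1}^p$ if $\ga_n>0$. The first set is never empty. The second is empty exactly when $[L_{n+1}:L_{n+1}^p]=[K:K^p]$ equals $p$.
\end{proof}

To deduce bounds, write $P_j^i:=p^j+\dots+p^i$, which is zero for $j>i$, and put
\[ \eps_n:=d(\pp_n)-(p+1)\,d(\pp_{n+1})+p\,d(\pp_{n+2})=\ga_n\,[\ka(\pp_{n+1}):K]_{insep}. \]
Then $d(\pp_n)-p\,d(\pp_{n+1})=\eps_n+\eps_{n+1}+\cdots$, and hence
\begin{equation}\label{sum}
d(\pp)=\sum_{n\ge0}\eps_nP_0^n .
\end{equation}

\begin{cor}\label{jumps}
Let $\pp$ be non-smooth, and let $n_0>n_1>\dots>n_l$ be the indices $n$ with $\eps_n\ne0$. Then, with $v_p$ the $p$-adic valuation,
\[ \nu(\pp)\le n_0+1+\min_{0\le i\le l}\big(v_p(\eps_{n_i})-\lfloor i/2\rfloor\big). \]
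\end{cor}

\begin{proof}
By \eqref{sum} the first smooth restriction of $\pp$ is $\pp_{n_0+1}$. If its residue field has inseparable degree $p^m$, then $\nu(\pp)=n_0+1+m$ by \cite[Proposition~2.11]{HS25}. By (a), each pair $\{n_j,n_j+1\}$ contains an index $n$ for which $\pp_n|\pp_{n+1}$ is inertial. For $0<j<i$ these pairs lie in the interval $[n_i+1,n_0]$, and no index belongs to more than two of them. So this interval contains at least $\lfloor i/2\rfloor$ inertial indices. It follows that $p^{m+\lfloor i/2\rfloor}$ divides $[\ka(\pp_{n_i+1}):K]_{insep}$, which divides $\eps_{n_i}$.
\end{proof}

Without the terms $\lfloor i/2\rfloor$ this is the estimate in the proof of \cite[Proposition~2.22]{HS25}, from which the bound of Hilario and St\"ohr is derived. The gain can be arbitrarily large. Indeed, by Corollary~\ref{types} there is over every $K$ a prime whose restrictions have degrees $p^{k+1},p^{k+1},p^k,p^k,\dots,p,p,1,\dots$, with $\eps_0=\dots=\eps_{2k}=p^{k+1}$ and all other $\eps_n$ zero. Corollary~\ref{jumps} gives the exact value $\nu(\pp)=2k+2$, while the earlier estimate gives $3k+2$.

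\begin{cor}\label{degp}
Let $N\ge2$ and $P=P_0^{N-1}$. There is over $K$ a non-decomposed prime of degree $p$ with $d(\pp)=d$ and $\nu(\pp)=N$ if and only if
\[ d=cP+c'(P-1)\quad\text{for some integers }c\ge0,\ c'\ge1\text{ with }c\not\equiv-1\pmod p. \]
\end{cor}

\begin{proof}
The degrees must be $e_0=\dots=e_{N-1}=p$ and $e_N=1$. By Corollary~\ref{types}, only $c=\ga_{N-1}$ and $c'=\ga_{N-2}$ can be non-zero, and they are subject to exactly the stated conditions. Now apply \eqref{sum} and $pP_0^{N-2}=P-1$.
\end{proof}

For fixed $p$, at most $O(X^2p^{-2N})$ integers $d\le X$ have this form. So for all but $O(Xp^{-2k})$ of the integers $d\le X$, every prime of degree $p$ with $d(\pp)=d$ satisfies $\nu(\pp)\le\frac12\log_pX+k$. This is about half of the general bound.

\section{Extremal curves over an arbitrary imperfect field}\label{explicit}

Fix $N\ge1$ and put $q=p^N$. For a polynomial $f\in K[t]$ with $f'\ne0$, let $C_f$ be the regular curve with function field
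\[ F=K(t,z),\qquad z^q=f(t). \]
Then $F_n=K(t,z^{p^n})$ for $n\le N$. In particular $F_N=K(t)$, so $C_f$ has geometric genus zero and exactly one point above each prime $\eta$ of $K(t)|K$.

\begin{lem}\label{smooth}
The point of $C_f$ above $\eta$ is smooth if $\eta$ is a prime of $K[t]$ not dividing $f'$, and also if $\eta$ is separable and $p\nmid v_\eta(f)$. If $p\nmid\deg f$, the point above infinity is rational.
\end{lem}

\begin{proof}
The first case is the Jacobian criterion. If $p\nmid v_\eta(f)$, then $\eta$ is totally ramified in $F$, so the residue field does not change.
\end{proof}

\begin{thm}\label{sharp}
Let $d$ and $N$ be positive integers, and let $r\in\{0,\dots,p-1\}$ be the residue of $d$ modulo $p$. Put $D=d-rP_0^{N-1}$ and $j=v_p(D)\in\{1,2,\dots,\infty\}$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item Over some field of characteristic $p$ there is a prime with $d(\pp)=d$ and $\nu(\pp)=N$.
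\item $r\ne p-1$ and $D\ge P_j^{N-1}$.
\item Over every imperfect field of characteristic $p$ there is a regular curve of geometric genus zero with a single non-smooth point $\pp$, which is non-decomposed and has $d(\pp)=d$ and $\nu(\pp)=N$.
\item $r\ne p-1$ and $N\le\lambda_p(d)$.
\end{enumerate}
\end{thm}

The description of $\lambda_p(d)$ given by (ii) is a reformulation of \cite[Theorem~3.5]{Hi24}. The new assertion is (iii).

\begin{proof}
Assume (i), and write $L_n=\ka(\pp_n)$. Then $L_{N-1}\ne L_N=L_{N+1}$ and $\eps_n=0$ for $n\ge N$. Moreover $p$ divides $\eps_n$ for $n\le N-2$. By \eqref{sum} the integer $c:=\eps_{N-1}=\ga_{N-1}$ is congruent to $r$, so $r\ne p-1$ by (b). We have
\[ D=(c-r)P_0^{N-1}+\sum_{n\le N-2}\eps_nP_0^n . \]
The inequality in (ii) is clear if $c>r$ or $D=0$. Otherwise let $n\le N-2$ be maximal with $\ga_n>0$. By (c) and descending induction, $L_i\ne L_{i+1}$ for $n<i<N$. So $L_{n+1}$ has inseparable degree $p^l$, where $l=N-1-n$. This power divides $\eps_0,\dots,\eps_n$. Hence $j\ge l$ and $D\ge p^lP_0^n=P_l^{N-1}\ge P_j^{N-1}$.

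Assume (ii). If $N=1$ or $D=0$, then $d=cP_0^{N-1}$ with $c\equiv r\pmod p$, and (iii) follows from Example~\ref{ex1} below. So let $N\ge2$ and $D>0$. If $j\ge N-1$, then $D=\mu p^{N-1}$ with $\mu\ge1$, and we use Example~\ref{ex2}. If $j\le N-2$, then $D=P_{j+1}^{N-1}+\mu p^j$ with $\mu\ge1$ prime to $p$, and we use Example~\ref{ex3}. Clearly (iii) implies (i).

By definition $\lambda_p(d)$ is the largest $N$ satisfying (i). It remains to see that (ii) for $N\ge2$ implies (ii) for $N-1$. Since $d>0$, condition (ii) forces $d\ge p^{N-1}$, and so
\[ d-rP_0^{N-2}\ge p^{N-1}-(p-2)P_0^{N-2}>P_0^{N-2}.\qedhere \]
\end{proof}

The following examples are modelled on \cite[Examples~2.26 and~2.27]{HS25} and \cite[Section~4]{Hi24}. They are arranged so as to need only one element $a\in K\setminus K^p$ and to have no further non-smooth points. In each of them $\pp$ is the point of $C_f$ above $t=0$, so $\pp_N$ is rational. The extension $\pp_{N-1}|\pp_N$ will be inertial, so that $\nu(\pp)=N$. By \eqref{BS},
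\[ d(\pp)=c_0+c_1p+\dots+c_{N-1}p^{N-1}, \]
where $c_n$ is the order at $t=0$ of the derivative of $z_n^{p^{N-n}}\in K(t)$, for a generator $z_n$ at $\pp_n$.

\begin{example}\label{ex1}
Let $f=a+t^{c+1}$ with $p\nmid c+1$. The residue class of $z$ has degree $q$ over $K$. So every step is inertial, with generator $z^{p^n}$, and $d(\pp)=cP_0^{N-1}$. By Lemma~\ref{smooth} all other points are smooth.
\end{example}

In the next two examples $0\le r\le p-2$ and $w=a+t^{r+1}$. Moreover $f\in\FF_p[t^e,w]$ for some $e=p^j$ with $0<j<N$. Let $W^e=w$. Then $f^{1/e}\in K(t,W)$, and comparing degrees gives $F_{N-j}=K(t,W)$. By Example~\ref{ex1}, the prime $\pp_{N-j}$ has local parameter $t$ and residue field $K(a^{1/e})$, and $c_n=r$ for $N-j\le n<N$.

\begin{example}\label{ex2}
Let $e=p^{N-1}$, $\mu\ge1$ and $f=t^e+t^{\mu e}w$. Then $z^p=t+t^\mu W$ is a local parameter at $\pp_1$, so $z$ is a generator at $\pp$. As $f'=(r+1)t^{\mu e+r}$, we get $c_0=\mu e+r$ and
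\[ d(\pp)=rP_0^{N-1}+\mu p^{N-1}. \]
The degree of $f$ is prime to $p$, so all other points are smooth.
\end{example}

\begin{example}\label{ex3}
Let $1\le j\le N-2$, $e=p^j$ and $Q=p^{N-1-j}$. Let $\mu\ge1$ be prime to $p$, and put
\[ f=w^Q+t^{\mu e}w^{Q-1},\qquad\text{so that}\qquad f'=-(r+1)\,t^{\mu e+r}w^{Q-2}. \]
The function $Y=z^p-W\in F_1$ satisfies $Y^Q=t^\mu W^{Q-1}$. Hence $\pp_1$ is totally ramified over $\pp_{N-j}$. If $\alpha\mu+\beta Q=1$, then $y=Y^\alpha t^\beta$ is a local parameter at $\pp_1$, and $y^{p^{n-1}}$ is a generator at $\pp_n$ for $1\le n<N-j$. Since $y^{p^{N-1}}=t^ew^{\alpha(Q-1)}$ and $p\nmid\alpha(Q-1)$, we get $c_n=e+r$ for these $n$.

The residue class $a^{1/e}$ of $z^p=W+Y$ is not a $p$th power in $\ka(\pp_1)=K(a^{1/e})$. So $z$ is a generator at $\pp$, and $c_0=\mu e+r$. Altogether
\[ d(\pp)=rP_0^{N-1}+P_{j+1}^{N-1}+\mu p^j . \]
The zeros of $w$ are separable, and $f$ has order $Q-1$ at each of them. As $\mu e>r+1$, the degree of $f$ is $\mu e+(r+1)(Q-1)$, which is prime to $p$. By Lemma~\ref{smooth} all points other than $\pp$ are smooth.
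\end{example}

\section{Regular curves with prescribed non-smooth points}\label{global}

The numbers $\deg(\pp_n)$ and $\de(\pp_n)$ depend only on the $K$-algebra $\wh\OO_\pp$. Indeed, Frobenius identifies $\OO_{\pp_n}$ with the normalization of $K^{1/p^n}\otimes_K\OO_\pp$, and for local rings of curves normalization commutes with completion.

We shall use Newton's lemma in the following form. Consider $s$ polynomial equations over a complete discrete valuation ring, and a point at which some $s\times s$ Jacobian minor has order $u$. If the point solves the equations modulo $\mm^M$, with $M>2u$, then it is congruent modulo $\mm^{M-u}$ to an exact solution. A standard consequence is finite determinacy.

\begin{lem}\label{det}
Let $(\OO,\mm)$ be the local ring of a closed point on a regular curve. There is an $M\ge2$ such that every one-dimensional noetherian local $K$-algebra $(\OO',\mm')$ with $\OO'/\mm'^M\cong\OO/\mm^M$ satisfies $\wh{\OO'}\cong\wh\OO$.
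\end{lem}

\begin{proof}
Being regular, $\OO$ is a localization of a ring $K[X_0,\dots,X_s]/(P_1,\dots,P_s)$. As the curve is generically smooth, some $s\times s$ Jacobian minor has finite order $u$ in $\OO$. Take $M=2u+2$. Then $\OO'$ is a discrete valuation ring. Lift the images of the $X_i$ to $\OO'$ and apply Newton's lemma. This gives a local homomorphism $\wh\OO\to\wh{\OO'}$ that is bijective modulo the squares of the maximal ideals. It is therefore surjective, and it is injective because both rings are one-dimensional domains.
\end{proof}

We also note that a regular projective $K$-scheme is geometrically integral as soon as it is geometrically connected and generically smooth. We first treat large genera, using hypersurface sections through a given subscheme as in \cite{AK79}.

\begin{proof}[Proof of Theorem~\ref{B}\,{\upshape(i)}]
We need the following form of Bertini's theorem. Let $V$ be regular and projective of pure dimension at least two. Assume that $V$ is smooth outside a finite subscheme $Z$ whose local rings have embedding dimension at most one. Let $A$ and $B$ be divisors with $A$ very ample and $\mathcal I_Z(B)$ globally generated. Then a general member of $|\mathcal I_Z(A+B)|$ is regular, and smooth outside $Z$. Indeed, on $V\setminus Z$ the system defines an immersion, so the usual theorem applies there. At a point $x\in Z$ the ideal $\mathcal I_Z$ is not contained in $\mm_x^2$, so the sections lying in $\mm_x^2$ form a proper subspace. General members exist over $K$, because $K$ is infinite.

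Choose $M$ as in Lemma~\ref{det} for all the $x_i$. Embed the disjoint union of the $k$ given curves in some $\PP^r$ with $r\ge3$, and let $\Sigma$ be the union of the subschemes $\Spec(\OO_{x_i}/\mm_{x_i}^M)$. Choose three rational points of $\PP^r$ outside $\Sigma$. Applying the above $r-2$ times, we get a regular complete intersection surface $S$ that contains $\Sigma$ and the three points. It is smooth outside $\Sigma$, since regular rational points are smooth, and it is geometrically integral.

Blow up the three points. Let $E_1,E_2,E_3$ be the exceptional curves and $H$ the pullback of the hyperplane class. Each $H-E_i$ is globally generated. Fix $a$ and $b$ such that $aH-\sum E_i$ is very ample and $\mathcal I_\Sigma(bH)$ is globally generated. For integers $m_i\ge1$ and $n\ge a+b+\sum m_i$, a general member $C$ of $|\mathcal I_\Sigma(nH-\sum m_iE_i)|$ is then regular, and smooth outside $\Sigma$. It is geometrically connected because it is ample. By Lemma~\ref{det} it has the required completed local rings. By adjunction its arithmetic genus is
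\[ G(n)-\binom{m_1}2-\binom{m_2}2-\binom{m_3}2, \]
where $G$ is an integer-valued quadratic polynomial with positive leading coefficient.

Given a large integer $g$, let $n$ be the integer on the increasing branch of $G$ with $G(n-1)<g\le G(n)$. Then $G(n)-g=O(n)$. By a theorem of Gauss this number is a sum of three triangular numbers $\binom{m_i}2$, and necessarily $m_i=O(\sqrt n)$. So the condition on $n$ holds when $g$ is large. Thus every large arithmetic genus occurs, and by \eqref{genus} so does every large geometric genus.
\end{proof}

To reach genus zero we use the curves $C_f$ of Section~\ref{explicit}. If $g\in K^q[t]$ and $g'\neq0$, then $C_g$ has function field $K(t^{1/q})$ and is smooth. We look for a polynomial that has a prescribed form near $t=0$ and looks like such a $g$ near each of its other critical points.

\begin{prop}\label{zero}
Let $\pp$ be a non-decomposed non-smooth point on a regular curve over $K$.
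\begin{enumerate}[\upshape (i)]
\item If $K$ is separably closed, there is a regular curve over $K$ of geometric genus zero with a rational point and a single non-smooth point, whose completed local ring is $\wh\OO_\pp$.
\item If $K$ is large, there is such a curve whose single non-smooth point is non-decomposed and has the numerical type of $\pp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\nu(\pp)$ and $q=p^N$. The completed local ring of $C_f$ above a prime $\eta$ of $K[t]$ is the normalization of $\wh\OO_\eta[f^{1/q}]$. So it depends only on the pair $(\wh\OO_\eta,f)$.

\emph{Step 1: a polynomial model.} Let $z$ be a generator at $\pp$. Then $F=F_N(z)$, and $z^q\in\wh\OO_{\pp_N}=K[[t]]$ has non-zero derivative. Let $m-1$ be the order of this derivative, so that $p\nmid m$. Fix $\ell>2m$ prime to $p$. Let $\mathcal W$ be the affine space over $\FF_p$ of polynomials of degree at most $\ell$ whose derivative is divisible by $t^{m-1}$. Let $G\subset\mathcal W$ be the open subset where the coefficients of $t^m$ and $t^\ell$ are non-zero. For $g\in G$ the polynomial $h_g:=g'/t^{m-1}$ has degree $\ell-m$ and non-zero constant term.

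Choose $u\in G(K)$ with $u\equiv z^q\pmod{t^{2m}}$. By Newton's lemma some $K$-automorphism of $K[[t]]$ takes $u$ to $z^q$. So $C_u$ has the completed local ring $\wh\OO_\pp$ above $t=0$.

\emph{Step 2: a parameter space.} Let $T$ be the $\FF_p$-scheme whose points with values in a ring $A$ are the tuples $(u,g,f,\varphi,\psi)$ with $u,g,f\in G(A)$, $\varphi\in tA[t]/(t^{2m})$ and $\psi\in A[t]/(h_g^3)$, such that
\begin{equation}\label{cong}
f(\varphi)\equiv u\pmod{t^{2m}},\qquad f(\psi)\equiv g\pmod{h_g^3}.
\end{equation}
We further impose three open conditions: $\varphi'(0)$ is a unit; $\psi$ is a unit and generates the $A$-algebra $A[t]/(h_g^3)$; and $\psi'$ is a unit modulo $h_g$.

We claim that the projection $T\to G\times G$ to $(u,g)$ is smooth at $(g,g,g,t,t)$, for every $g\in G(K)$. The class of $f(\varphi)-u$ always lies in the image $\ov{\mathcal W}$ of $\mathcal W$ modulo $t^{2m}$, because its derivative is divisible by $t^{m-1}$. So $T$ is cut out of a smooth $G\times G$-scheme by a section of the vector bundle with fibres $\ov{\mathcal W}\oplus A[t]/(h_g^3)$. At the given point the relative differential of this section is
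\[ (\dot f,\dot\varphi,\dot\psi)\longmapsto(\dot f+g'\dot\varphi,\ \dot f+g'\dot\psi). \]
Let $(w_1,w_2)$ lie in the target. Since $t^m$ and $h_g$ are coprime, there is a polynomial $\dot f$ of degree less than $\ell$ with $\dot f\equiv w_1\pmod{t^m}$ and $\dot f\equiv w_2\pmod{h_g}$. The first congruence shows that $\dot f\in\mathcal W$. Now $tg'$ generates the ideal $(t^m)$ modulo $t^{2m}$, and $g'$ generates $(h_g)$ modulo $h_g^3$. So we can solve for $\dot\varphi$ and $\dot\psi$. The differential is surjective, and the claim follows.

\emph{Step 3: the curve attached to a point of $T$.} Let $(u,g,f,\varphi,\psi)\in T(K)$ with $g\in K^q[t]$. We show that $C_f$ has the same completed local ring as $C_u$ above $t=0$, and that it is smooth elsewhere. The first assertion follows from \eqref{cong} and Newton's lemma. The point above infinity is rational by Lemma~\ref{smooth}.

Let $\eta$ be a prime factor of $h_g$, of multiplicity $s$. Let $\eta'$ be its image under the closed immersion $\Spec K[t]/(h_g^3)\to\Spec K[t,t^{-1}]$ defined by $\psi$. Differentiating \eqref{cong} gives $f'(\psi)\psi'\equiv g'\pmod{h_g^2}$, so $v_\eta(f'(\psi))=s$. By Newton's lemma there is a $\tilde\psi\in\wh\OO_\eta$ with $f(\tilde\psi)=g$ and $\tilde\psi\equiv\psi\pmod{\eta^{2s}}$. The map $\wh\OO_{\eta'}\to\wh\OO_\eta$ given by $t\mapsto\tilde\psi$ is surjective modulo $\eta^2$, and hence is an isomorphism. It takes $f$ to $g$. As $C_g$ is smooth, $C_f$ is smooth above $\eta'$.

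Moreover $v_{\eta'}(f')=s$ and $\deg\eta'=\deg\eta$, and distinct primes $\eta$ give distinct primes $\eta'$. Since $\deg h_f=\deg h_g$, the $\eta'$ are all the prime factors of $h_f$. The remaining points of $C_f$ are smooth by Lemma~\ref{smooth}.

\emph{Step 4: proof of} (i). Fix the polynomial $u$ of Step~1, and consider the morphism $T_u\to G_K$ given by $g$. By Step~2 its smooth locus is non-empty, and so has non-empty open image. As $K^q$ is infinite, this image contains a point $g\in G(K^q)$. The fibre of the smooth locus over $g$ has a $K$-point, because $K$ is separably closed. Now apply Step~3.

\emph{Step 5: proof of} (ii). Let $a$ be a $p$-independent tuple in $K$, of length one if $[K:K^p]=p$ and of length two otherwise. Let $K_0=\FF_p(\sigma)$, where $\sigma$ is a tuple of indeterminates of the same length. By Corollary~\ref{types} the numerical type of $\pp$ occurs over $K_0$. Step~1, applied over $K_0$, gives integers $m,\ell$ and a polynomial $u(\sigma)\in G(K_0)$ that realizes this type above $t=0$.

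Choose a tuple $\alpha$ in $K^q$ at which the rational map $u$ to $G$ is defined, and put
\[ g=u(\alpha)\in G(K^q),\qquad u_\tau=u(\alpha+\tau^pa). \]
By Step~2, the pullback of $T$ along $\tau\mapsto(u_\tau,g)$ has a $K$-point above $\tau=0$ at which it is smooth over the $\tau$-line. Over a large field, the rational points of a smooth connected variety are dense as soon as there is one \cite[Proposition~1.1]{Pop96}. So there is a $K$-point above some $\tau\ne0$.

The tuple $\alpha+\tau^pa$ is $p$-independent. Hence $\sigma\mapsto\alpha+\tau^pa$ makes $K$ a separable extension of $K_0$. Separable base extensions preserve regularity, and are linearly disjoint from purely inseparable residue fields. So $C_{u_\tau}$ and its normalized pullbacks are the base extensions of $C_{u(\sigma)}$ and its normalized pullbacks, and the numerical type above $t=0$ is unchanged. We conclude by Step~3.
\end{proof}

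To raise the genus and to combine several points, we smooth a node over $K[[\tau]]$ and then specialize. This use of large fields goes back to Pop \cite{Pop96}; compare also \cite{Kol99}.

\begin{prop}\label{glue}
Let $K$ be large, and let $C'$ and $C''$ be regular curves with rational points $o'$ and $o''$. Let $S$ be a finite set of closed points of $(C'\setminus\{o'\})\sqcup(C''\setminus\{o''\})$ containing all the non-smooth points. Then there are a regular curve $C$ and an injection $S\to C$ that preserves completed local rings, such that $C$ is smooth outside the image. The geometric genus of $C$ is the sum of those of $C'$ and $C''$.
\end{prop}

\begin{proof}
Glue $o'$ to $o''$ to obtain a projective scheme $Z$ with a node $o$. Local parameters on the two branches define an \'etale morphism from an affine neighbourhood $V$ of $o$ to $\Spec K[X,Y]/(XY)$. We may assume that $V\cap S=\emptyset$ and that $V\setminus\{o\}$ is affine.

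Lift $V$ to schemes $V_n$ \'etale over $K[X,Y,\tau]/(XY-\tau,\tau^{n+1})$. Since $V\setminus\{o\}$ is smooth and affine, its deformations $V_n\setminus\{o\}$ can be trivialized compatibly in $n$. Glue them to the trivial deformations of $Z\setminus\{o\}$. An effective divisor on $Z\setminus\{o\}$ that meets both components is ample and extends to each level. So Grothendieck's algebraization theorem \cite[III, 5.4.5]{EGA} gives a flat projective scheme $\mathcal Z$ over $R=K[[\tau]]$ with special fibre $Z$.

The completed local ring of $\mathcal Z$ is $K[[X,Y]]$ at $o$, and $\wh\OO_{Z,x}[[\tau]]$ at a closed point $x\ne o$. In particular $\mathcal Z$ is regular. Take $M$ as in Lemma~\ref{det} for all points of $S$. For $x\in S$ the quotient $\ka(x)[[\tau]]$ of the completed local ring defines a closed subscheme $T_x\cong\Spec(\ka(x)\otimes_KR)$ of $\mathcal Z$. These subschemes are disjoint, and the $M$th power of the ideal of $T_x$ defines $\Spec((\OO_{Z,x}/\mm_x^M)\otimes_KR)$.

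The Jacobian ideal of $\mathcal Z|R$, that is, the first Fitting ideal of $\Omega_{\mathcal Z|R}$, generates $(X,Y)$ in the completed local ring at $o$. At $x\ne o$ it generates the same ideal as the Jacobian ideal of $\OO_{Z,x}$, since this is true modulo every power of $\tau$. So $\mathcal Z$ is smooth over $R$ outside $o$ and the $T_x$. By semicontinuity of $h^0$ the generic fibre is geometrically connected, and hence it is geometrically integral. Its arithmetic genus is the sum of those of $C'$ and $C''$.

Spread the generic fibre out to a flat projective family of curves over a finitely generated $K$-subalgebra $A\subset K(\!(\tau)\!)$. After enlarging $A$, the family contains disjoint subschemes $\Spec(\ka(x)\otimes_KA)$ and is smooth outside them, and the $M$th powers of their ideals define $\Spec((\OO_{Z,x}/\mm_x^M)\otimes_KA)$. A large field is existentially closed in $K(\!(\tau)\!)$ \cite[Proposition~1.1]{Pop96}, so there is a $K$-homomorphism $A\to K$. Let $C$ be the corresponding fibre. By Lemma~\ref{det} it has the required completed local rings, and in particular it is regular. Its geometric genus is given by \eqref{genus}.
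\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\,{\upshape(ii)} and {\upshape(iii)}]
Start with a smooth curve of genus $\ov g$ that has a rational point. For $p=2$ one may take $y^2+y=t^{2\ov g+1}$, and for $p>2$ one may take $y^2=h(t)$ with $h$ separable of degree $2\ov g+1$. Proposition~\ref{zero} provides a curve of geometric genus zero for each $x_i$. We attach these curves one at a time by Proposition~\ref{glue}. At each step we include a further rational point in $S$, which is possible since $K$ is large. The resulting curve then has a rational point for the next step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Theorem~\ref{sharp} gives the case $\ov g=0$, with $\pp$ the only non-smooth point. By Theorem~\ref{classification} the chain of this point can also be realized with $C_N$ any smooth curve of genus $\ov g$ that has a rational point. This proves the first assertion. The remaining ones follow from parts (i) and (iii) of Theorem~\ref{B}.
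\end{proof}

\begin{rem}
For arbitrary $K$ and $\ov g$ we may apply Theorem~\ref{C} over $K^{sep}$ and descend. So a curve of geometric genus $\ov g$ whose only non-smooth point attains the bound $\lambda_p(d)$ always exists over a finite separable extension of $K$. For $K=k(s)$ with $k$ algebraically closed, it is the generic fibre of a fibration of a smooth projective surface with exactly one moving singularity.
\end{rem}

\end{document}
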